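\documentclass{amsart}
\usepackage{amsmath,amssymb,bm,hyperref}

\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Poly}{\mathcal{S}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\f}{{\bm{f}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\del}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\xra}{\xrightarrow}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
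\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}
\newtheorem*{Not}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Cohomological supports via minimal matrix factorizations]{Cohomological supports over derived complete intersections via minimal matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Pollitz's theorem that, over a Koszul complex on a regular ring, the cohomological support of a pair of DG modules is the intersection of the supports of its two members. At each prime of the ring of cohomology operators, Ext is computed by the homomorphisms between two minimal matrix factorizations. If it vanishes, these homomorphisms form a periodic minimal free resolution over a regular local ring, and so one of the two factorizations is zero. Symmetry of complexity follows.
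\end{abstract}

\maketitle

\section*{Introduction}

This article gives an elementary proof of the intersection formula for cohomological supports over a Koszul complex. The formula is the main theorem of Pollitz \cite{Pol}. It explains why the growth rate of Ext is symmetric in its two arguments, both over complete intersections and over exterior algebras.

Fix a commutative noetherian regular ring $Q$, not necessarily local, and any elements $\f=f_1,\ldots,f_n$ of $Q$. The Koszul complex $E$ on $\f$ is called a \emph{derived complete intersection}. If $M$ and $N$ are DG $E$-modules with finitely generated homology, then $\Ext_E^*(M,N)$ is a finitely generated graded module over $\Poly=Q[\chi_1,\ldots,\chi_n]$. Its support in $\PS_Q^{n-1}=\Proj\Poly$ is written $\V_E(M,N)$, and $\V_E(M)$ stands for $\V_E(M,M)$. When $Q$ is local with residue field $k$, the part of $\V_E(M,N)$ lying in $\PS_k^{n-1}$ is written $\VV_E(M,N)$.

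\begin{introthm}[Pollitz]\label{introA}
Let $M,M',N,N'$ be DG $E$-modules whose homology is finitely generated. Then $\V_E(M,N)=\V_E(M)\cap\V_E(N)$, and hence
\[
\V_E(M,N)\cap \V_E(M',N')=\V_E(M,N')\cap \V_E(M',N).
\]
When $Q$ is local, the same equalities hold for $\VV_E$.
\end{introthm}

Theorem \ref{main} below contains this statement and all five assertions of \cite[Theorem 4.3.1]{Pol}, including symmetry of complexity.

For modules over a local complete intersection these results are due to Avramov and Buchweitz \cite{SV}, who reduce to intermediate hypersurfaces. Avramov and Iyengar \cite{AI1} treat exterior algebras over a field using their Hopf structure. For a regular sequence $\f$, Burke and Walker \cite{BW} use tensor products of matrix factorizations of $w=\sum f_i\chi_i$ on $\PS_Q^{n-1}$. The general proof in \cite{Pol} exchanges factors in a tensor product of two DG $\Poly$-modules that compute Ext. To read supports off that isomorphism, it needs a semiprojectivity theorem for DG $\Poly$-modules, a K\"unneth formula for supports of derived tensor products, and a comparison of two notions of support \cite[1.2.8, 2.1.5, 2.1.6]{Pol}. Liu and Pollitz later derived symmetry of complexity by passing to exterior algebras \cite{LP1}, for complete intersections, and from a classification of thick subcategories \cite{LP2}, in general. The support theory of \cite{LP2} also rests on residue fields and the K\"unneth formula.

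None of these tools is needed here. Their place is taken by the following statement, which is contained in Theorem \ref{key}.

\begin{introthm}\label{introB}
Let $X$ and $Y$ be matrix factorizations of an arbitrary element of a regular local ring $A$. Then $\Hom_A(X,Y)$ is exact if and only if $X$ or $Y$ is contractible.
\end{introthm}

The reason is brief. After contractible summands are discarded, the matrices of $X$ and $Y$ have no unit entries. If $\Hom_A(X,Y)$ is exact, it is then a periodic minimal free resolution. Over a regular local ring such a resolution is zero, so $X=0$ or $Y=0$. Theorem \ref{introA} is this statement for the local rings of $\Poly$. Section \ref{s:mf} gives the details of the argument, Section \ref{s:op} unwinds the definition of the $\Poly$-action on Ext, and Section \ref{s:supp} combines the two.

The ingredients are not new. Splitting off contractible summands goes back to Eisenbud \cite{Eis}, and is used for another purpose in \cite[Section 3]{LP2}. Periodicity is played against regularity in \cite[Section 4]{AI2}. The complex computing Ext comes from \cite{CD2} and \cite[3.2.8]{Pol}. Its description by factorizations of $w$ is the curved BGG correspondence of Martin; see \cite{LP2}. The locus where a factorization is not contractible serves as its support in \cite{Hir,LP2}. For a nonzero nonunit of $A$, Theorem \ref{introB} is a form of the known fact that eventual vanishing of Ext over a hypersurface forces one of the two modules to have finite projective dimension; see \cite{SV}, and \cite{HW} for Tor. The contribution of this article is the observation that minimality proves Theorem \ref{introB} directly, for every element of $A$, and that this suffices for Theorem \ref{introA}. No result of the papers just cited is assumed. We use only standard commutative algebra and the basic properties of semifree and semiprojective resolutions.

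\section{Matrix Factorizations}\label{s:mf}

\subsection{Conventions and Minimality}

Let $A$ be a commutative noetherian ring and let $w\in A$. The element $w$ may be zero or a unit.

\begin{chunk}\label{mf}
A \emph{factorization of $w$} is a $\mathbb{Z}/2$-graded $A$-module $X$ with an odd endomorphism $d$ such that $d^2=w$. It is a \emph{matrix factorization} if $X$ is finitely generated and projective. It is \emph{contractible} if $dh+hd=1$ for some odd endomorphism $h$.

For factorizations $X$ and $Y$ of $w$, the module $\Hom_A(X,Y)$ carries the operator
\[
D(\vp)=d\vp-(-1)^{|\vp|}\vp d,
\]
and $D^2(\vp)=w\vp-\vp w=0$. If $h$ contracts $Y$, then each homogeneous cycle $\vp$ equals $D(h\vp)$. If $h$ contracts $X$, then it equals $(-1)^{|\vp|}D(\vp h)$. In either case $\Hom_A(X,Y)$ is exact.
\end{chunk}

\begin{lemma}\label{split}
Let $(A,\m)$ be local. Each matrix factorization $X$ of $w$ is the direct sum of a contractible one and a \emph{minimal} one $X'$, that is, one with $d(X')\subseteq\m X'$.
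\end{lemma}
\begin{proof}
If $X$ is not minimal, choose a homogeneous $x$ with $dx\notin\m X$. Since $X$ is free, there is a linear form $\ell\colon X\to A$ that satisfies $\ell(dx)=1$ and vanishes on the homogeneous component containing $x$. Then $\ell(x)=0$ and $\ell(d^2x)=w\ell(x)=0$. Thus $(\ell d,\ell)\colon X\to A^2$ sends $x,dx$ to the standard basis, and
\[
X=(Ax\oplus A\,dx)\oplus(\Ker\ell d\cap\Ker\ell).
\]
Both summands are graded, and they are stable under $d$ because $d^2=w$. The first is contracted by $h(dx)=x$ and $h(x)=0$. Induction on the rank applies to the second.
\end{proof}

\subsection{Exactness of Hom}

Theorem \ref{introB} is the case $B=A$ of the next result. Allowing a quotient $B$ does not change the proof, and it will take care of Ext into the residue field.

\begin{theorem}\label{key}
Let $(A,\m)$ be local and let $B$ be a quotient of $A$ that is a regular local ring. Let $X$ be a matrix factorization of $w$ over $A$, and $Y$ a matrix factorization of the image of $w$ over $B$. Then $\Hom_A(X,Y)$ is exact if and only if $X$ or $Y$ is contractible.
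\end{theorem}
\begin{proof}
One implication is in \ref{mf}. For the other, assume $\Hom_A(X,Y)$ is exact, and let $X'$ and $Y'$ be the minimal summands from Lemma \ref{split}. The direct summand $C=\Hom_A(X',Y')$ is also exact. It is a free $B$-module of rank $\rank_AX'\cdot\rank_BY'$. Moreover $D(C)\subseteq\m C$, since the matrices of $d$ on $X'$ and $Y'$ have entries in $\m$ and $\m B$. Therefore
\[
\cdots\xra{\ D\ }C\xra{\ D\ }C\xra{\ D\ }C
\]
is a minimal free resolution of $C/D(C)$ over $B$. Minimal free resolutions over a regular local ring are finite, so $C=0$. Hence $X'=0$ or $Y'=0$.
\end{proof}

\section{Cohomology Operators}\label{s:op}

The constructions in this section are those of \cite{CD2} and \cite[Section 3.2]{Pol}. Proofs are included to keep the article self-contained.

\begin{Not}
From now on $Q$ is a commutative noetherian ring whose local rings are regular, and $\otimes$ means $\otimes_Q$. The DG algebra $E$ is the exterior algebra over $Q$ on $\xi_1,\ldots,\xi_n$, of homological degree one, with $\del\xi_i=f_i$. We write $\D^f(E)$ for the derived category of DG $E$-modules whose total homology is finitely generated over $\h(E)$, equivalently over $Q$. Set
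\[
\Poly=Q[\chi_1,\ldots,\chi_n]\quad\text{and}\quad w=f_1\chi_1+\cdots+f_n\chi_n,
\]
with each $\chi_i$ of cohomological degree two. Let $\Gamma$ be the graded $Q$-dual of $\Poly$. It is an $\Poly$-module by the rule $(\chi_iy)(s)=y(\chi_is)$.
\end{Not}

\subsection{Resolutions}

Call a DG $E$-module \emph{finite} if it is a bounded complex of finitely generated projective $Q$-modules.

\begin{lemma}\label{finite}
Each object $M$ of $\D^f(E)$ is isomorphic to a finite DG $E$-module.
\end{lemma}
\begin{proof}
Adjoining free generators one degree at a time gives a semifree resolution $P\to M$ over $E$ that is bounded below, with each $P_i$ finitely generated and free over $Q$. For $s$ beyond the top degree of $\h(M)$, the modules $C_s=\coker\del^P_{s+1}$ fit into exact sequences $0\to C_{s+1}\to P_s\to C_s\to0$. Their nonfree loci thus form a descending chain of closed subsets of $\Spec Q$. The chain stabilizes, and its intersection is empty because $Q$ is regular. So some $C_s$ is projective. The quotient of $P$ by the acyclic DG $E$-submodule $P_{>s}+\del(P_{s+1})$ is then finite.
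\end{proof}

\begin{Construction}\label{univ}
Let $M$ be a DG $E$-module. Define operators on $E\otimes M$ by
\[
t_i(a\otimes m)=(-1)^{|a|}a\otimes\xi_im-\xi_ia\otimes m .
\]
They square to zero. They anticommute with each other, with $\del^{E\otimes M}$, and with left multiplication by each $\xi_j$ on the factor $E$. Hence
\[
U(M)=\Gamma\otimes E\otimes M\quad\text{with differential}\quad 1\otimes\del^{E\otimes M}+\sum_i\chi_i\otimes t_i
\]
is a DG $E$-module through its middle factor, and $\Poly$ acts on it, through $\Gamma$, by $E$-linear chain maps. Multiplication $E\otimes M\to M$ kills the image of each $t_i$, so $\epsilon(y\otimes a\otimes m)=y(1)am$ defines a morphism $\epsilon\colon U(M)\to M$, natural in $M$.
\end{Construction}

\begin{lemma}\label{res}
The map $\epsilon$ is a quasi-isomorphism. If $M$ is finite, then $U(M)$ is semiprojective over $E$.
\end{lemma}
\begin{proof}
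Let $\Lambda$ be the exterior algebra over $Q$ on $t_1,\ldots,t_n$, with zero differential and monomial basis $\{t_I\}$. The $\Lambda$-linear chain map $\Lambda\otimes M\to E\otimes M$ given by $t_I\otimes m\mapsto t_I(1\otimes m)$ is bijective, since $t_I(1\otimes m)\equiv\pm\xi_I\otimes m$ modulo $E_{<|I|}\otimes M$. So $U(M)\cong K\otimes M$ as complexes, where $K=(\Gamma\otimes\Lambda,\sum\chi_i\otimes t_i)$. Now $K$ is the tensor product of $n$ copies of
\[
\cdots\xra{\ 0\ }Q\xra{\ 1\ }Q\xra{\ 0\ }Q\xra{\ 1\ }Q\xra{\ 0\ }Q\to0,
\]
so it is the direct sum of $K_0=Q$ and a contractible complex. The inclusion of $M=K_0\otimes M$ in $U(M)$ is therefore a quasi-isomorphism, and so is its left inverse $\epsilon$.

If $M$ is finite, then $T=\Gamma\otimes M$ is bounded below and degreewise projective. The DG submodules $E\otimes T_{\leq j}$ exhaust $U(M)$ and vanish for $j\ll0$. Their successive quotients $E\otimes T_j$ are summands of sums of shifts of $E$, so $U(M)$ is semiprojective.
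\end{proof}

\begin{chunk}\label{action}
The isomorphism $\Ext_E^*(M,N)\cong\Ext_E^*(U(M),N)$ makes $\Ext_E^*(M,N)$ a graded $\Poly$-module. This structure is natural in $M$ and $N$, so it is preserved by quasi-isomorphisms. It agrees with the one in \cite[3.2.3]{Pol}, which is defined by applying $U$ to a DG $E$-module that is quasi-isomorphic to $M$ and semiprojective over $Q$.
\end{chunk}

\subsection{Ext via Factorizations}

\begin{Construction}
For a DG $E$-module $G$, set
\[
\wt G=\Poly\otimes G\quad\text{with}\quad d=1\otimes\del^G+\sum_i\chi_i\otimes\xi_i .
\]
The relations $\del\xi_i+\xi_i\del=f_i$, $\xi_i^2=0$ and $\xi_i\xi_j=-\xi_j\xi_i$ on $G$ give $d^2=w$. Graded by parity, $\wt G$ is thus a factorization of $w$ over $\Poly$. It is a matrix factorization when $G$ is finite.
\end{Construction}

\begin{proposition}\label{ext}
Let $F$ and $G$ be DG $E$-modules, with $F$ finite and $G$ finitely generated over $Q$. There is an isomorphism of graded $\Poly$-modules
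\[
\Ext_E^*(F,G)\cong\h\bigl(\Hom_\Poly(\wt F,\wt G)\bigr).
\]
In particular, $\Ext_E^*(M,N)$ is finitely generated over $\Poly$ for all $M,N$ in $\D^f(E)$.
\end{proposition}
\begin{proof}
By Lemma \ref{res}, the left side is the homology of $\Hom_E(U(F),G)$. As $F$ is finite and $G$ is bounded, there are isomorphisms of graded $\Poly$-modules
\[
\Hom_E(U(F),G)\cong\Hom_Q(\Gamma\otimes F,G)\cong\Poly\otimes\Hom_Q(F,G)\cong\Hom_\Poly(\wt F,\wt G).
\]
Here $s\otimes\vp$ corresponds to the map $y\otimes a\otimes x\mapsto(-1)^{|a||\vp|}y(s)\,a\vp(x)$. The boundary of this map sends $y\otimes1\otimes x$ to
\[
y(s)\bigl(\del\vp-(-1)^{|\vp|}\vp\del\bigr)(x)+\sum_iy(\chi_is)\bigl(\xi_i\vp-(-1)^{|\vp|}\vp\xi_i\bigr)(x),
\]
so it corresponds to $D(s\otimes\vp)$. The last assertion follows from Lemma \ref{finite}, because $\Poly\otimes\Hom_Q(F,G)$ is a noetherian $\Poly$-module.
\end{proof}

\section{Cohomological Support}\label{s:supp}

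\subsection{Support and Complexity}

Let $M$ and $N$ be objects of $\D^f(E)$.

\begin{definition}
The \emph{cohomological support} of the pair $(M,N)$ is
\[
\V_E(M,N)=\{\p\in\Proj\Poly:\Ext_E^*(M,N)_\p\neq0\},
\]
where the subscript denotes ordinary localization. Set $\V_E(M)=\V_E(M,M)$.
\end{definition}

\begin{chunk}\label{closed}
Since $\Ext_E^*(M,N)$ is finitely generated, $\V_E(M,N)$ is the closed set defined by its annihilator. It is therefore empty exactly when a power of $(\chi_1,\ldots,\chi_n)$ kills this module, that is, when $\Ext_E^{\gg0}(M,N)=0$. In \cite{Pol} the support of a graded module is defined by its derived tensor products with graded residue fields. For finitely generated modules this gives the same set, by Nakayama's lemma.
\end{chunk}

\begin{chunk}\label{local}
Suppose $(Q,\n,k)$ is local, and identify $\PS_k^{n-1}$ with the set of $\p\in\Proj\Poly$ that contain $\n$. Let $\VV_E(M,N)$ be the support of $\Ext_E^*(M,N)\otimes k$ in $\PS_k^{n-1}$, and set $\VV_E(M)=\VV_E(M,M)$. By Nakayama's lemma,
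\[
\VV_E(M,N)=\V_E(M,N)\cap\PS_k^{n-1}.
\]
The \emph{complexity} $\cx_E(M,N)$ is the least integer $b\geq0$ for which $\dim_k(\Ext_E^i(M,N)\otimes k)$ is $O(i^{b-1})$. With the convention $\dim\emptyset=-1$, the Hilbert--Serre theorem gives
\[
\cx_E(M,N)=1+\dim\VV_E(M,N).
\]
When $\f\subseteq\n$, the field $k$ is a DG $E$-module, and one sets $\cx_EM=\cx_E(M,k)$.
\end{chunk}

\subsection{The Intersection Formula and Symmetry of Complexity}

\begin{theorem}\label{main}
The following hold for all objects $M,M',N,N'$ of $\D^f(E)$.
\begin{enumerate}
\item $\V_E(M,N)\cap\V_E(M',N')=\V_E(M,N')\cap\V_E(M',N)$.
\item $\V_E(M,N)=\V_E(M)\cap\V_E(N)=\V_E(N,M)$.
\item $\Ext_E^{\gg0}(M,N)=0$ exactly when $\V_E(M)$ and $\V_E(N)$ are disjoint.
\end{enumerate}
If $(Q,\n,k)$ is local, then \textup{(1)} and \textup{(2)} hold for $\VV_E$ as well. If also $\f\subseteq\n$, so that $k$ is a DG $E$-module, then:
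\begin{enumerate}
\setcounter{enumi}{3}
\item $\VV_E(M)=\VV_E(M,k)=\VV_E(k,M)$.
\item $\cx_EM+\cx_EN-n\leq\cx_E(M,N)=\cx_E(N,M)\leq\min\{\cx_EM,\cx_EN\}\leq n$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{finite} and \ref{action}, we may assume that $M$ and $N$ are finite. Set
\[
\W(M)=\{\p\in\Proj\Poly:\wt M_\p\text{ is not contractible}\}.
\]
For $\p\in\Proj\Poly$ the local ring $A=\Poly_\p$ is regular, and Proposition \ref{ext} gives
\[
\Ext_E^*(M,N)_\p\cong\h\bigl(\Hom_A(\wt M_\p,\wt N_\p)\bigr).
\]
Theorem \ref{key}, with $B=A$, now says that
\[
\V_E(M,N)=\W(M)\cap\W(N).
\]
Taking $N=M$ gives $\V_E(M)=\W(M)$, and (2) follows. Both sides of (1) then equal $\V_E(M)\cap\V_E(M')\cap\V_E(N)\cap\V_E(N')$. Part (3) is (2) together with \ref{closed}. In the local case, intersecting with $\PS_k^{n-1}$ gives (1) and (2) for $\VV_E$. This proves Theorem \ref{introA}.

For (4), let $\p\in\PS_k^{n-1}$. The ring $B=A/\n A$ is a localization of $k[\chi_1,\ldots,\chi_n]$ at a prime, so it is regular local. The factorization $\wt k_\p$ is $B$ with $d=0$, which is not contractible. By Proposition \ref{ext} and Theorem \ref{key}, the module $\Ext_E^*(M,k)_\p$ is nonzero exactly when $\p\in\W(M)$. Hence $\VV_E(M,k)=\VV_E(M)$, and (2) gives the other equality.

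For (5), parts (2) and (4) give
\[
\VV_E(M,N)=\VV_E(M,k)\cap\VV_E(N,k)=\VV_E(N,M).
\]
Now apply \ref{local} and the projective dimension theorem, by which closed subsets $Z$ and $Z'$ of $\PS_k^{n-1}$ satisfy
\[
\dim Z+\dim Z'-(n-1)\leq\dim(Z\cap Z')\leq\min\{\dim Z,\dim Z'\}\leq n-1.\qedhere
\]
\end{proof}

\begin{remark}
In \cite{Pol}, part (2) is deduced from (1) using centrality of the operators $\chi_i$. Part (4) is deduced there from the equality $\VV_E(k)=\PS_k^{n-1}$, which comes from a computation of $\Ext_E^*(k,k)$ for $\f\subseteq\n^2$. The proof above uses neither fact, and it applies to every list $\f\subseteq\n$.
\end{remark}

\end{document}
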